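\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sss}[1]{\medskip\noindent{\bf #1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Thermodynamic limit and mass gap of light-front\\[1mm]
QCD$_{\bf 1+1}$ with massless quarks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the light-front Hamiltonian of massless QCD$_{1+1}$ for an
arbitrary compact connected gauge group, quark representation and coupling.
We prove that its thermodynamic limit exists and defines a unitary
representation of the Poincar\'e group. For a simple group with dual Coxeter
number $h$ and quark currents of level $k$, all states orthogonal to the
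vacuum module of the coset theory obey $M^2\geq (e^2/\pi)(k+2h)^2/(k+h)$.
Hence the model has a mass gap if and only if the coset central charge
vanishes. We also prove that there is an isolated lightest massive particle,
with explicit upper and lower bounds on its mass, in adjoint QCD and in the
color sector of one-flavor QCD for any number of colors. The proofs rest on
the spectrum of a M\"obius invariant operator which lies halfway between the
Sugawara operator and the Coulomb energy.
\end{abstract}

\sss{0. Introduction.}

Current algebra turns the Hamiltonian of a two dimensional gauge theory into
a sum of squares and thereby settles its sign. A harder question is how far
above the vacuum the excited states lie when the volume is infinite. In this
letter we show that for massless QCD$_{1+1}$ current algebra answers this
question too.

Langmann and Semenoff \cite{LS} expressed the model on a circle of length $L$
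in terms of Kac-Moody currents. They concluded that the Hamiltonian is
positive and that a coset conformal field theory decouples, and they left open
self-adjointness and the existence of a relativistic limit $L\to\infty$.
Kutasov and Schwimmer \cite{KS} gave the light-front form of this description,
in which the massive dynamics depends only on the current algebra. Delmastro,
Gomis and Yu \cite{DGY} identified the massless states and obtained the
criterion that the model is gapped exactly if the coset has central charge
zero. Knowing the massless states does not, however, exclude that the other
masses accumulate at zero as $L\to\infty$. These masses have been computed in
large $N$ limits and numerically \cite{tH,BDK,Tr,KMX,DKP,DGPS,Sun}, and on the
lattice there are now rigorous upper bounds on hadron masses \cite{Boot}. To
our knowledge no positive lower bound in infinite volume has been proved for a
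non-abelian group of finite rank.

We prove the following. The constants are given here for a simple gauge group
$G$ with dual Coxeter number $h$, level $k$ and coupling $e$.
\begin{itemize}
\item[(A)] The light-front momentum $P^+$ and Hamiltonian $P^-$ converge in
the strong resolvent sense as $L\to\infty$. The limits are commuting,
non-negative self-adjoint operators, and together with the boosts they
generate a unitary representation of the Poincar\'e group.
\item[(B)] For finite and for infinite $L$, the kernel of $P^-$ is the vacuum
module of the coset. On its orthogonal complement
\begin{equation}\label{main}
M^2\equiv 2P^+P^-\;\geq\;\frac{e^2}{\pi}\,\frac{(k+2h)^2}{k+h}.
\end{equation}
Outside the current block with adjoint primary the bound improves to
$4(k+h)e^2/\pi$. In particular, the criterion of \cite{DGY} holds.
\item[(C)] For one adjoint Majorana quark and $L=\infty$, the spectrum in
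$0<M^2<8he^2/\pi$ consists of exactly one particle, with
$\frac92h\leq\pi M^2/e^2\leq 6h$. For $\SU(N_C)$ with one fundamental flavor,
the lowest excitation of the color sector is an isolated particle with
$4(N_C+1)\leq\pi M^2/e^2\leq 6(N_C+1)$.
\end{itemize}
Throughout, the model is defined by light-front quantization. Its equivalence
with the equal time quantization used in \cite{LS} is generally expected, but
we neither use nor prove it.

We work in one irreducible representation of a simple current algebra up to
Paragraph 7, and assemble the full model for general $G$ in Paragraph 8.

Our first step (Paragraph 2) is a case of the Nakano identity for loop
algebras, which Teleman \cite{Tel} used to prove vanishing theorems (see also
\cite{FGT}). An argument of the same type has been proposed by Nair
\cite{Nair} for Yang-Mills theory in (2+1) dimensions. What we add is the
relation of this identity to the mass operator, a second application of it
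which gives the optimal constants at finite $L$, and the observation that
$P^-$ is monotone in $L$.

\sss{1. Preliminaries.}
Let $\g$ be the Lie algebra of $G$, of dimension $d$, with generators $T^a$
orthonormal for the invariant form in which long roots have length
$\sqrt2$. Then\footnote{Repeated color indices are summed, as are color
indices inside a squared norm. For $\SU(N_C)$ we have
${\rm tr}(T^aT^b)=\delta^{ab}$ and $h=N_C$, and $e^2=g^2/2$ in terms of the
coupling that goes with ${\rm tr}(T^aT^b)=\frac12\delta^{ab}$.}
$[T^a,T^b]=\ii f^{abc}T^c$ with $f^{acd}f^{bcd}=2h\delta^{ab}$, and the
Yang-Mills Lagrangian is $-F^a_{\mu\nu}F^{a\mu\nu}/4e^2$.

We let $x^-$ range over a circle of length $L=2\pi R$, with anti-periodic
quarks and gauge $A_-=0$ (as usual, the constant mode of $A_-$ is omitted).
The dynamical fields are the right-moving quarks. On their Fock space $\cF$
the color currents obey
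\begin{equation}\label{km}
[J^a_l,J^b_m]=\ii f^{abc}J^c_{l+m}+kl\,\delta^{ab}\delta_{l+m,0},\qquad
(J^a_l)^*=J^a_{-l}.
\end{equation}
For example, $k=N_F$ for $N_F$ fundamental flavors of $\SU(N_C)$, and $k=h$
for an adjoint Majorana quark. The physical states are the singlets,
$J^a_0v=0$, and \cite{KS,DKP}
\begin{equation}\label{model}
P^+=\frac1R L_0^{\cF},\qquad P^-=\frac{e^2R}{2\pi}H,\qquad
H=\sum_{n>0}\frac{1}{n^2}J^a_{-n}J^a_n ,
\end{equation}
where $L_n^{\cF}$ are the free fermion Virasoro generators. We take
(\ref{model}) as the definition of the model at finite $L$.

The space $\cF$ is a sum of irreducible unitary highest weight modules
$V=V_\lambda$ of (\ref{km}) \cite{GO}. By $V$ we mean the finite energy
vectors, and we denote completions by a bar. The primary vectors of $V$, those
annihilated by all $J^a_n$ with $n>0$, are exactly the vectors of lowest
energy, and they form the irreducible $\g$-module $\lambda$. We write
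$\lambda=0$ for the trivial module, with primary $\Omega$, and
$\lambda=\theta$ for the adjoint one. Let $S\subset V$ be the singlets. Let
$S'$ be the orthogonal complement of $\Omega$ in $S$ if $\lambda=0$, and
$S'=S$ otherwise. We abbreviate
\[
\kappa=k+h,\qquad \nu=k+2h .
\]
The Sugawara generators $L_j$ satisfy $[L_j,J^a_m]=-mJ^a_{m+j}$, and on $S$
one has $\kappa L_0=\sum_{n>0}J^a_{-n}J^a_n$. Between this operator and $H$
lies
\begin{equation}
\cN=\sum_{n>0}\frac1n J^a_{-n}J^a_n .
\end{equation}
Both $\cN$ and $H$ preserve the finite dimensional eigenspaces $L_0=K>0$ of
$S'$. On such an eigenspace we have, for every real $t$,
\begin{equation}\label{cs}
L_0H-2t\cN+t^2\kappa=\frac1K\sum_{n>0}\Big(\frac Kn-t\Big)^2J^a_{-n}J^a_n
\;\geq\;0 .
\end{equation}
Thus a gap of $\cN$ gives a bound on the mass which does not depend on $K$.

We will also need the Green's function of the second difference operator
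$\nabla^2$ with Dirichlet conditions at $0$ and $n$,
\[
G_n(m,m')=\min(m,m')-\frac{mm'}{n},\qquad 0<m,m'<n .
\]
Put $w_m=m(n-m)$. The equation $G_n\beta=\mu\,w\beta$ is equivalent to
$\beta=-\mu\nabla^2(w\beta)$. The map $\beta\mapsto-\nabla^2(w\beta)$ sends
$m^j$ to $(j+1)(j+2)m^j$ plus lower powers, and it commutes with $m\to n-m$.
Hence $\mu=1/(j+1)(j+2)$ with $0\leq j\leq n-2$, and the eigenfunction is a
polynomial of degree $j$ and parity $(-1)^j$. It follows that
\begin{subequations}
\begin{align}
0\leq\ip{\beta}{G_n\beta}&\leq\tfrac12\sum_m w_m|\beta_m|^2
&&\mbox{for all $\beta$},\label{Ga}\\
\ip{\beta}{G_n\beta}&\leq\tfrac1{12}\sum_m w_m|\beta_m|^2
&&\mbox{if $\beta_m=\beta_{n-m}$ and $\textstyle\sum_m w_m\beta_m=0$}.
\label{Gb}
\end{align}
\end{subequations}

\sss{2. A Sum of Squares.}
The following identity will be used in two different spaces, so we derive it
abstractly. Let $E$ be an orthogonal sum of finite dimensional spaces, graded
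by a degree which is bounded below. For $l\geq0$ let $Q^a_l$ lower the degree
by $l$, with $[Q^a_l,Q^b_m]=\ii f^{abc}Q^c_{l+m}$ and $Q^a_0$ hermitian. For
$l,m>0$ define
\[
Q^a_{-l}=(Q^a_l)^*,\qquad
\Theta^{ab}_{lm}=[Q^a_l,Q^b_{-m}]-\ii f^{abc}Q^c_{l-m},\qquad
\cN_E=\sum_{l>0}\frac1l Q^a_{-l}Q^a_l .
\]
Let $Q^a_0v=0$. With $n=l+m$ we put
\[
\psi^a_l=Q^a_lv,\qquad Y^{ab}_{lm}=\ii f^{abc}\psi^c_n,\qquad
Z^{ab}_{lm}=\frac1n\left(l\,Q^a_lQ^b_m+m\,Q^b_mQ^a_l\right)v .
\]
Then $\|Y_{lm}\|^2=2h\|\psi_n\|^2$ and
\begin{equation}\label{ZY}
Q^a_lQ^b_mv=Z^{ab}_{lm}+\frac mn Y^{ab}_{lm},\qquad
Q^b_mQ^a_lv=Z^{ab}_{lm}-\frac ln Y^{ab}_{lm}.
\end{equation}
Under $(a,l)\leftrightarrow(b,m)$, $Z$ is even and $Y$ is odd. Therefore
$x_{lm}={\rm Re}\,\ip{Y^{ab}_{lm}}{Z^{ab}_{lm}}$ is antisymmetric in $l,m$.

In $\|\cN_Ev\|^2=\sum_{l,m>0}\ip{\psi^a_l}{Q^a_lQ^b_{-m}\psi^b_m}/lm$ we
commute the two operators. Besides the term with $\Theta$ this gives two
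sums. The first is real, and by (\ref{ZY}) it equals
\begin{equation}\label{s1}
\sum_{l,m>0}\frac{\ip{Q^b_mQ^a_lv}{Q^a_lQ^b_mv}}{lm}
=\sum_{l,m>0}\left(\frac{\|Z_{lm}\|^2}{lm}+\frac{m-l}{nlm}\,x_{lm}
-\frac{\|Y_{lm}\|^2}{n^2}\right).
\end{equation}
The second is $\sum_{l,m>0}\ii f^{abc}\ip{\psi^a_l}{Q^c_{l-m}\psi^b_m}/lm$.
Since $Q^c_0\psi^b_m=\ii f^{cbd}\psi^d_m$, its terms with $l=m$ give
$2h\sum_n\|\psi_n\|^2/n^2$. The terms with $l<m$ are the complex conjugates
of those with $l>m$. After the substitution $l\to l+m$ in the latter, the two
together give
\begin{equation}\label{s2}
\sum_{l,m>0}\frac{2}{nm}\,{\rm Re}\,\ip{Y^{ab}_{lm}}{Q^a_lQ^b_mv}
=\sum_{l,m>0}\left(\frac{l-m}{nlm}\,x_{lm}+\frac{2\|Y_{lm}\|^2}{n^2}\right),
\end{equation}
where we antisymmetrized the coefficient of $x_{lm}$. The $x_{lm}$ cancel
between (\ref{s1}) and (\ref{s2}), and the terms with $Y$ leave
$2h\sum_n(n-1)\|\psi_n\|^2/n^2$. Adding everything we obtain
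\begin{equation}\label{sos}
\|\cN_Ev\|^2=2h\ip{v}{\cN_Ev}+\sum_{l,m>0}\frac{1}{lm}
\left(\|Z_{lm}\|^2+\ip{\psi^a_l}{\Theta^{ab}_{lm}\psi^b_m}\right).
\end{equation}
This is the Nakano identity of \cite{Tel} evaluated on an exact 1-cochain.
For $E=V$ and $Q=J$ we have $\Theta^{ab}_{lm}=kl\delta^{ab}\delta_{lm}$, so
that
\begin{equation}\label{first}
\|\cN v\|^2=\nu\ip{v}{\cN v}+\sum_{l,m>0}\frac{\|Z_{lm}\|^2}{lm},
\qquad v\in S .
\end{equation}

\sss{3. The Remainder.}
The last sum in (\ref{first}) is itself the expectation value of an operator
of type $\cN_E$. Let $W$ be the space of finite sequences
$\eta=(\eta^b_m)_{m>0}$ with $\|\eta\|^2=\sum_m m|\eta^b_m|^2$, graded by
$m$. The shift $(s_l\eta)_m=\eta_{m+l}$ has the adjoint given
by\footnote{$x_+=\max(x,0)$, and $\eta_m=0$ for $m\leq0$.}
$m(s_l^*\eta)_m=(m-l)_+\,\eta_{m-l}$. On $E=V\otimes W$ we take
\[
Q^a_l=J^a_l+t^as_l\quad(l\geq0),\qquad (t^a)_{bc}=-\ii f^{abc},
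\]
and we write $\cN'$ for the corresponding $\cN_E$. Define
\begin{equation}
D:S\to V\otimes W,\qquad (Dv)^b_m=\frac1m J^b_mv .
\end{equation}
Then $\|Dv\|^2=\ip{v}{\cN v}$ and $Q^a_0Dv=0$. Moreover, (\ref{ZY}) gives
$(Q^a_lDv)^b_m=Z^{ab}_{lm}/m$, with $Z$ as in (\ref{first}). So (\ref{first})
reads
\begin{equation}\label{first2}
\|\cN v\|^2=\nu\ip{v}{\cN v}+\ip{Dv}{\cN'Dv}.
\end{equation}

We now apply (\ref{sos}) to an arbitrary singlet $\eta\in V\otimes W$. Here
$\Theta^{ab}_{ll'}=kl\delta^{ab}\delta_{ll'}+\tilde\Theta^{ab}_{ll'}$, where
$\tilde\Theta$ acts on $W$ only. Put $n=l+m$ and $m'=n-l'$. For $m'>0$ the
formula for $s_l^*$ gives, for $\zeta\in W$,
\begin{align}
m\,(\tilde\Theta^{ab}_{ll'}\zeta)_m
&=\Big(\frac{mm'}{n}\,t^at^b-(m-l')_+\,t^bt^a-\min(m,m')\,[t^a,t^b]\Big)
\zeta_{m'}\nonumber\\
&=\Big(-G_n(m,m')\,[t^a,t^b]+G_n(m,l')\,t^bt^a\Big)\zeta_{m'},\label{curv}
\end{align}
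and for $m'\leq0$ the left side vanishes. (Geometrically, $\tilde\Theta$ is
the K\"ahler curvature of the based loop group \cite{Freed}.)

Consider arrays $\xi^{ac}_{lm}\in V$, $l,m>0$, with the unweighted inner
product, and on them the operators
\[
(C\xi)^{ac}_{lm}=f^{abe}f^{cde}\xi^{bd}_{lm},\qquad
(G\xi)^{ac}_{lm}=\sum_{l'+m'=n}G_n(m,m')\,\xi^{ac}_{l'm'},\qquad
(\sigma\xi)^{ac}_{lm}=\xi^{ca}_{ml}.
\]
These are hermitian, and they commute because $G_n(l,l')=G_n(m,m')$. Since
$t^et^e=2h$,
\begin{equation}\label{C}
C=-t^e\otimes t^e=2h-\tfrac12(t^e\otimes1+1\otimes t^e)^2\leq 2h .
\end{equation}
We choose $\xi^{ac}_{lm}=(Q^a_l\eta)^c_m/l$, so that
$\ip{\eta}{\cN'\eta}=\sum lm\|\xi_{lm}\|^2$. We have
$[t^a,t^b]_{cd}=f^{abe}f^{cde}$ and $(t^bt^a)_{cd}=-f^{ade}f^{cbe}$. Hence, by
(\ref{curv}), the contribution of $\tilde\Theta$ to (\ref{sos}) is
$-\ip{\xi}{CG(1+\sigma)\xi}$. With $\xi^+=\frac12(1+\sigma)\xi$, eqs.\
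(\ref{C}) and (\ref{Ga}) give
\[
\ip{\xi}{CG(1+\sigma)\xi}=2\ip{\xi^+}{CG\xi^+}
\leq 2h\sum lm\|\xi^+_{lm}\|^2\leq 2h\ip{\eta}{\cN'\eta}.
\]
In the last step we used that $\sigma$ is also unitary for the weight $lm$.
So $\tilde\Theta$ can at most cancel the first term on the right of
(\ref{sos}), and we are left with
\begin{equation}\label{second}
\|\cN'\eta\|^2\geq k\ip{\eta}{\cN'\eta}.
\end{equation}
On singlets, every non-zero eigenvalue of $\cN'$ is therefore at least $k$.

It remains to find the kernel. Let $\eta\neq0$ be a singlet of fixed degree
with $\cN'\eta=0$, that is, $J^a_l\eta^b_m=\ii f^{abc}\eta^c_{l+m}$ for all
$l\geq0$. For the largest $m$ with $\eta_m\neq0$, the vectors $\eta^b_m$ are
primary and transform in the adjoint representation. This forces
$\lambda=\theta$. It also shows that $\eta$ is determined by its component in
the lowest energy space of $V$, which by Schur's lemma is unique up to a
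factor. Hence the singlet kernel of $\cN'$ is zero for $\lambda\neq\theta$,
and has at most one dimension in each degree for $\lambda=\theta$.

\sss{4. Spectrum of $\cN$.}
The operators $(\ell_j\eta)_m=(m+j)\eta_{m+j}$, $j=0,\pm1$, make $W$ a sum of
$d$ unitary $sl_2$-modules of lowest weight $1$. From
$J^b_mL_jv=L_jJ^b_mv+mJ^b_{m+j}v$ and $J^b_0v=0$ we get
\begin{equation}\label{inter}
DL_j=(L_j+\ell_j)D,\qquad j=0,\pm1 .
\end{equation}
Thus $\cN=D^*D$ commutes on $S$ with the M\"obius generators $L_0,L_{\pm1}$.

For $\lambda=\theta$ let $\phi^a$ be the primaries, with
$J^a_0\phi^b=\ii f^{abc}\phi^c$ and $L_0\phi^a=(h/\kappa)\phi^a$. Using
(\ref{km}) we find two distinguished singlets $O$, with $L_0O=\Delta O$:
\begin{equation}\label{O}
\begin{array}{llll}
\lambda=\theta:&O=J^a_{-1}\phi^a,&J^b_1O=\nu\,\phi^b,&\Delta=\nu/\kappa,\\[1mm]
\lambda=0:&O=J^a_{-1}J^a_{-1}\Omega,&J^b_1O=2\kappa\,J^b_{-1}\Omega,&\Delta=2 .
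\end{array}
\end{equation}
In both cases $L_1O=0$ and $J^b_nO=0$ for $n\geq2$, so that
$\cN O=HO=\kappa\Delta\,O$. Let $\Pi$ be the orthogonal projection onto the
span of the $L_{-1}^jO$, $j\geq0$, and let $\Pi=0$ for all other $\lambda$.
Then $\cN=\kappa\Delta$ on the range of $\Pi$.

The kernel of $\cN$ consists of primaries, so $\cN>0$ on $S'$. If $v\in S'$
and $\cN v=\mu v$, then (\ref{first2}) says
\[
\ip{Dv}{\cN'Dv}=(\mu-\nu)\|Dv\|^2 .
\]
For $\lambda=\theta$ the vectors $DL_{-1}^jO$ therefore lie in the singlet
kernel of $\cN'$, and by Paragraph 3 they span it. If $\Pi v=0$, then $Dv$ is
orthogonal to these vectors because $D^*D=\cN$. For $\lambda\neq\theta$ there
is no kernel. In either case (\ref{second}) gives $\mu\geq\nu+k=2\kappa$. We
have proved that on $S'$
\begin{equation}\label{N}
\cN\geq\nu_1\Pi+\nu_2(1-\Pi),\qquad
\nu_1=\begin{cases}\nu&\lambda=\theta\\2\kappa&\lambda\neq\theta\end{cases},
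\qquad\nu_2=2\kappa .
\end{equation}
With $t=\nu_1/\kappa$ in (\ref{cs}) this gives $L_0H\geq\nu_1^2/\kappa$ on
$S'$. For $\lambda=0$ and $\lambda=\theta$ the constant is attained by $O$.

\sss{5. Level One.}
For $\g$ simply laced, $k=1$ and $\lambda=0$ we can improve $\nu_2$. This
case contains one-flavor QCD. Let $X^i_n$, $i=1,\ldots,r$, be orthonormal
currents of a Cartan subalgebra, and note that $d/r=h+1=\kappa$. By the
Frenkel-Kac construction \cite{FK,GO} the zero weight space of $V_0$ is the
boson Fock space of the $X^i_n$. It contains $S$. For a singlet $v$ the norm
$\|J_nv\|$ is the same in all unit directions of $\g$. Hence
\begin{equation}\label{num}
\ip{v}{\cN v}=\kappa\ip{v}{\hat nv},
\end{equation}
where $\hat n=\sum_{n>0}X^i_{-n}X^i_n/n$ is the boson number.

Let $v\in S'$ with $L_0v=Kv$ and $\Pi v=0$. Since $K>0$ and $v$ is invariant
under the Weyl group, it has no components with $\hat n=0$ or $1$, and its
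component with $\hat n=2$ has the form
\[
v_2=\sum_{l+m=K}\beta_m\,X^i_{-l}X^i_{-m}\Omega,\qquad\beta_m=\beta_{K-m},
\qquad\|v_2\|^2=2r\sum lm|\beta_m|^2 ,
\]
where $l,m>0$. Averaging over $G$ projects $v_2$ to $B/\kappa$, with
$B=\sum\beta_mJ^a_{-l}J^a_{-m}\Omega$. For constant coefficients this vector
is a multiple of $L_{-K}\Omega$, which lies in the range of $\Pi$. So $v$ is
orthogonal to $\sum X^i_{-l}X^i_{-m}\Omega$, which means
$\sum lm\beta_m=0$.

Eq.\ (\ref{km}) gives
$\ip{\Omega}{J^a_lJ^b_{m-l}J^c_{-m}\Omega}=\ii f^{abc}\min(l,m)$ for $l,m>0$.
For $l+m=l'+m'=K$ we commute $J^a_m$ to the right and use this formula to get
\begin{align*}
\frac1d\ip{\Omega}{J^a_lJ^a_mJ^b_{-l'}J^b_{-m'}\Omega}
&=lm(\delta_{mm'}+\delta_{ml'})+2h\big(\min(l,m')-(m'-m)_+\big)\\
&=lm(\delta_{mm'}+\delta_{ml'})+2h\big(G_K(m,m')+G_K(m,l')\big).
\end{align*}
(Both brackets multiplying $2h$ equal $\min(l,m,l',m')$.) By (\ref{Gb}),
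\[
\|B\|^2=2d\sum lm|\beta_m|^2+4hd\,\ip{\beta}{G_K\beta}
\leq\kappa\Big(1+\frac h6\Big)\|v_2\|^2 .
\]
Since $\|v_2\|^2=\ip{v}{B}/\kappa$, the Cauchy-Schwarz inequality yields
$\kappa\|v_2\|^2\leq(1+h/6)\|v\|^2$. We insert this and
$\ip{v}{\hat nv}\geq3\|v\|^2-\|v_2\|^2$ in (\ref{num}) and find that (\ref{N})
holds with
\begin{equation}\label{lev1}
\nu_2=2+\frac{17}{6}h\;\geq\;\frac{23}{9}\kappa ,
\end{equation}
where we used $h\geq2$.

\sss{6. Thermodynamic Limit.}
To compare different $L$ we have to identify their Hilbert spaces. We do this
by mapping the circle to the line with $x=2R\tan(x^-/2R)$, which tends to the
identity as $R\to\infty$. In terms of operators, put
\[
P=\tfrac12L_0-\tfrac14(L_1+L_{-1}),\qquad
P'=\tfrac12L_0+\tfrac14(L_1+L_{-1}).
\]
These generate the translations and the special conformal transformations of
the line. Let $U_R$ be the dilations, with $U_RPU_R^*=RP$ and
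$U_RP'U_R^*=P'/R$.

We recall the standard realization of the irreducible unitary representation
of lowest weight $\Delta>0$ (cf.\ \cite{AFF}). It acts on
$L^2(\mathbb{R}_+,dq)$, with $U_R$ rescaling $q$ and
\begin{equation}\label{real}
P=q,\qquad P'=-\tfrac14\partial_q\,q\,\partial_q+\frac{(2\Delta-1)^2}{16q}.
\end{equation}
The finite energy vectors are the polynomial multiples of the lowest weight
vector $q^{\Delta-1/2}{\rm e}^{-2q}$, and they form a core for $P$. Both $P$
and $P'$ are positive, and the operators ${\rm e}^{\ii aP}$ and $U_R$ already
act irreducibly. For $\Delta>\frac12$ the expectation value of $P^{-1}$ is
finite in every finite energy vector, and in the normalized lowest weight
vector
\begin{equation}\label{inv}
\langle P^{-1}\rangle=\frac{4}{2\Delta-1}.
\end{equation}
We write $p,p',u_R$ for the corresponding operators on $\bar W$.

On $\bar S$, the Sugawara part of $P^+$ and the operator $2\pi P^-/e^2$ for
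the circle of radius $R$ now become
\begin{equation}\label{PR}
P_R=U_R\,\frac{L_0}{R}\,U_R^*=P+\frac{P'}{R^2},\qquad H_R=U_R\,RH\,U_R^* .
\end{equation}
They are self-adjoint and commute, since $L_0$ and $H$ are direct sums of
commuting finite matrices. On a core for $P$ we have $P_R\to P$, hence
$P_R\to P$ in the strong resolvent sense \cite[Thm.\ VIII.25]{RS}.

To treat $H_R$ we observe that
\[
\ip{v}{Hv}=\ip{Dv}{\ell_0^{-1}Dv}.
\]
The closure of $D$ has the domain $\cD$ of $\cN^{1/2}$. We can decompose $S$
into irreducible $sl_2$-modules on which $\cN$ is constant. By (\ref{inter}),
$D$ is a multiple of an isometric intertwiner on each of them. Therefore
$U_R\cD=\cD$ and $DU_R=(U_R\otimes u_R)D$. As $H\leq\cN$ and $S\subset\cD$,
the space $\cD$ is a form core for $H$, and thus for every $H_R$. On it
\begin{equation}\label{mono}
\ip{v}{H_Rv}=\Big\langle Dv,\Big(p+\frac{p'}{R^2}\Big)^{-1}Dv\Big\rangle .
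\end{equation}
The operators $p+p'/R^2=u_R\ell_0u_R^*/R$ have the smooth vectors as a common
core, and there they decrease with $R$ because $p'\geq0$. Inversion reverses
the order of positive operators. Hence {\em the closed quadratic forms of the
$H_R$ increase with $R$}. For $v\in S$ they remain bounded,
\begin{equation}\label{bdd}
\sup_R\ip{v}{H_Rv}\leq\ip{Dv}{p^{-1}Dv}<\infty ,
\end{equation}
since $W$ has lowest weight $1>\frac12$.

The monotone convergence theorem \cite{Simon} states that if closed
non-negative forms increase to a densely defined limit, then the limit is
closed and the associated self-adjoint operators converge in the strong
resolvent sense. So $H_R\to H_\infty$, with $H_\infty\geq0$ self-adjoint.

The unitary groups of $P_R$ and $H_R$ converge strongly
\cite[Thm.\ VIII.21]{RS}, so those of $P$ and $H_\infty$ commute. By
(\ref{PR}) we have $U_\rho H_RU_\rho^*=H_{\rho R}/\rho$, and in the limit
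\begin{equation}\label{poin}
U_\rho PU_\rho^*=\rho P,\qquad U_\rho H_\infty U_\rho^*=\rho^{-1}H_\infty .
\end{equation}
These are the relations of the Poincar\'e group in (1+1) dimensions, with
$U_\rho$ as the boosts.

\sss{7. Mass Gap and Particles.}
Let $\cM=PH_\infty$ on $\bar S'$, defined by the joint spectral theorem. It is
the squared mass of the color sector in units of $e^2/\pi$. The projection
$\Pi$ commutes with $U_R$, so (\ref{cs}) and (\ref{N}) give, for $t>0$,
\[
P_RH_R\geq B_t\equiv2t\big(\nu_1\Pi+\nu_2(1-\Pi)\big)-t^2\kappa .
\]
The operator $B_t$ is bounded and independent of $R$. Let $\chi$ be a real
continuous function of compact support on $\mathbb{R}^2$, and multiply this
inequality from both sides by $\chi(P_R,H_R)$. By the Stone-Weierstrass
theorem, continuous compactly supported functions of $(P_R,H_R)$ converge
strongly to the same functions of $(P,H_\infty)$. Letting first $R\to\infty$
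and then $\chi\uparrow1$, we obtain $\cM\geq B_t$. The choices
$t=\nu_1/\kappa$ and $t=\nu_2/\kappa$ give
\begin{subequations}
\begin{align}
\cM&\geq\nu_1^2/\kappa,\label{Ma}\\
\cM&\geq\nu_2^2/\kappa-2(\nu_2/\kappa)(\nu_2-\nu_1)\Pi .\label{Mb}
\end{align}
\end{subequations}

For an upper bound we use $O$ as a trial state, as in the lowest order of the
conformal truncation method \cite{KMX}. Let $m_\lambda^2$ be the bottom of the
spectrum of $\cM$, so that $H_\infty\geq m_\lambda^2P^{-1}$ on $\bar S'$. By
(\ref{O}), $DO$ involves only the lowest weight vectors of $W$, and
$\|DO\|^2=\kappa\Delta\|O\|^2$. Eqs.\ (\ref{inv}) and (\ref{bdd}) then give
$4m_\lambda^2/(2\Delta-1)\leq4\kappa\Delta$. Altogether,
\begin{subequations}\label{bounds}
\begin{align}
\frac{(k+2h)^2}{k+h}\;\leq\;&m_\theta^2\;\leq\;\frac{(k+2h)(k+3h)}{k+h},
\label{ba}\\
4(k+h)\;\leq\;&m_0^2\;\leq\;6(k+h),\label{bb}\\
4(k+h)\;\leq\;&m_\lambda^2\qquad\mbox{for all other $\lambda$}.
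\end{align}
\end{subequations}

Suppose now that $m_\lambda^2<\nu_2^2/\kappa$. Then the spectral subspace $X$
of $\cM$ for the interval $[0,\nu_2^2/\kappa)$ is not zero, and by (\ref{Mb})
$\Pi$ is injective on it. Both $\Pi$ and $\cM$ commute with
${\rm e}^{\ii aP}$ and $U_\rho$, and these operators act irreducibly on the
range of $\Pi$. By polar decomposition of $\Pi|_X$ they act irreducibly on $X$
as well, and Schur's lemma shows that $\cM$ is constant on $X$. Thus {\em the
spectrum below $\nu_2^2/\kappa$ is a single mass shell of multiplicity one.}

By (\ref{bounds}) the hypothesis holds in two cases:
\begin{itemize}
\item[(i)] $\lambda=\theta$ and $2k\geq h$, since then
$(k+2h)(k+3h)<4(k+h)^2$. The rest of the spectrum lies at or above $4(k+h)$.
\item[(ii)] $\lambda=0$, $k=1$ and $\g$ simply laced, by (\ref{lev1}) and
$(23/9)^2>6$. The rest of the spectrum lies at or above
$(2+17h/6)^2/(h+1)$.
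\end{itemize}

\sss{8. General Case.}
Let $G$ be compact and connected, and let the quarks be in any representation
on which $\g$ acts faithfully. We split $\g=\bigoplus_i\g_i$ into simple and
one dimensional ideals, the latter chosen so that the kinetic term and the
level are both diagonal. Each $\g_i$ has its own $e_i$, $k_i>0$ and $h_i$. For
an abelian ideal $h_i=0$, $S$ is the neutral boson Fock space, and $\cN$ is
$k_i$ times the boson number. Paragraph 6 and the proof of (\ref{Ma}) then
apply unchanged, with $\nu_1=\nu_2=\kappa=k_i$.

The coset construction \cite{GO} gives
\[
\cF=\bigoplus_{\lambda}\Big(\bigotimes_i\bar V_{\lambda_i}\Big)\otimes
{\cal C}_\lambda,\qquad L_n^{\cF}=\sum_iL_n^{(i)}+L_n^{\rm cos},
\]
where the $L_n^{\rm cos}$ act on the multiplicity spaces ${\cal C}_\lambda$ as
a unitary positive energy representation of the Virasoro algebra with central
charge $c\geq0$. The physical Hilbert space is obtained by replacing each
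$\bar V_{\lambda_i}$ by its singlets. After conjugation with the free fermion
dilation $U_R$, which factorizes in the same way, the model reads
\[
P^+=\sum_iP_R^{(i)}+P_R^{\rm cos},\qquad
P^-=\sum_i\frac{e_i^2}{2\pi}H_R^{(i)} .
\]
The unitary groups of these operators are tensor products of strongly
convergent ones. With (\ref{poin}) this proves (A).

All summands commute and are non-negative. For $R\leq\infty$ we therefore have
$M^2\geq\sum_i(e_i^2/\pi)P^{(i)}_RH^{(i)}_R$. On $\Omega\otimes{\cal C}_0$ we
have $P^-=0$. The orthogonal complement is a sum of invariant subspaces in
each of which at least one factor is an $\bar S'$, so there
\begin{equation}
M^2\geq\min_i\;\frac{e_i^2}{\pi}\,\frac{(k_i+2h_i)^2}{k_i+h_i}.
\end{equation}
If $c=0$, unitarity implies $L_n^{\rm cos}=0$ \cite{GO}. Then $L_0^{\cF}=0$ on
$\Omega\otimes{\cal C}_0$, so this space contains only the Fock vacuum, and
the energy $(P^++P^-)/\sqrt2\geq M$ has a gap. If $c>0$, the non-zero vector
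$L_{-2}^{\rm cos}\Omega$ generates a M\"obius module on which $P^-=0$ and,
for $L=\infty$, $P^+$ has spectrum $[0,\infty)$. Then there is no gap. This
proves (B).

For an adjoint Majorana quark $k=h$ and $c=0$. The states with
$L_0^{\cF}=\frac12$ form one adjoint multiplet, so $V_\theta$ occurs exactly
once. Case (i) and (\ref{bounds}) then give the first part of (C), and the
particle is a fermion. For $\SU(N_C)$ with one flavor $k=1$. The only level
one module containing singlets is $V_0$, since the center acts non-trivially
on the others, and case (ii) gives the second part of (C). For $\U(N_C)$ with
one flavor, the main example of \cite{LS}, we have $c=0$. The Hilbert space is
then the product of this color sector and the Fock space of the Schwinger
boson, whose $M^2=e^2/\pi$ saturates the bound.

\sss{9. Final Comments.}
It is instructive to compare (\ref{bounds}) with the published numerical
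values at large $N_C$ \cite{BDK,Sun}, in units of $e^2N_C/\pi$:
\begin{center}
\begin{tabular}{lcccc}
&$\lambda$&lower bound&numerical value&upper bound\\ \hline
$k/h\to0$&$0$&4&5.88&6\\
$k=h$&$\theta$&4.5&5.71&6\\
$k=h$&$0$&8&10.77&12\\
$k=50h$&$\theta$&53.01&53.67&54.04\\
$k=50h$&$0$&204&212.5&306
\end{tabular}
\end{center}
The two bounds in (\ref{ba}) differ by the factor $1+h/(k+2h)$. For many
flavors they therefore fix the lightest mass of the color sector
asymptotically, $M^2=(e^2/\pi)(k+O(h))$, at any fixed number of colors.

Some questions remain open. We have constructed the space-time symmetries and
bounded their spectrum, but we have not constructed local fields or a
scattering theory. Light-front quantization works over a single vacuum, so our
results say nothing about the degenerate vacua and flux sectors found at equal
time (see e.g.\ \cite{DGPS}). Finally, our argument uses that $P^-$ is a sum
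of squares each of which annihilates the vacuum. This is not so for the equal
time Hamiltonian of \cite{LS}, and a gap for it which is uniform in $L$ would
require a further idea.

\end{document}
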